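\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\ES}{\mathbb{E}}
\newcommand{\Pb}{\overline{\mathbb{P}}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\F}{\mathcal{F}}

\title[A martingale proof for the Once-reinforced random walk]{A martingale proof of the phase transition for the Once-reinforced random walk on $\mathbb{Z}^d$-like trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35}
\keywords{Once-reinforced random walk, recurrence, transience, phase transition, martingale}

\begin{document}

\begin{abstract}
Kious and Sidoravicius proved that the Once-reinforced random walk on a certain tree $\T_d$ of polynomial growth is almost surely recurrent when its parameter $a$ is larger than $\log_2(d)$, and almost surely transient when it is smaller. We give a short proof, based on one explicit family of nonnegative martingales. It uses no coupling, branching process or percolation. It also shows that the walk is recurrent at the critical parameter, as these authors conjectured.
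\end{abstract}

\maketitle

\section{Introduction}

A reinforced random walk modifies the weights of the edges it crosses. Its position is therefore not a Markov chain, and the usual criteria for recurrence do not apply. The best understood example is the linearly Edge-reinforced random walk. It is a mixture of Markov chains, and it has a phase transition both on regular trees \cite{Pem} and on $\mathbb{Z}^d$, $d\ge3$ \cite{ACK,ST,DST}.

Much less is known about the Once-reinforced random walk (ORRW) of Davis \cite{Davis}, in which the weight of an edge changes from $1$ to $a$ at its first crossing and never changes again. A phase transition is conjectured on $\mathbb{Z}^d$, $d\ge3$, and Elboim and Kozma \cite{EK} recently proved transience for $d\ge6$ and weak reinforcement. Recurrence results on ladders can be found in \cite{Sellke,Vervoort,KSS}. On regular and supercritical Galton--Watson trees, the walk is transient however strong the reinforcement is \cite{DKL,Coll}. The first phase transition was found by Kious and Sidoravicius \cite{KS}, on the trees $\T_d$ defined below. Collevecchio, Kious and Sidoravicius \cite{CKS} then identified the critical parameter of an arbitrary locally finite tree as its branching-ruin number.

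In these last two papers, which are the closest to the present one, the hard part is transience. In \cite{KS}, following \cite{Coll}, the walk is coupled with independent walks on overlapping finite subtrees, so as to embed an inhomogeneous branching process whose survival is then established. In \cite{CKS}, the walk is constructed jointly with walks on the paths of the tree. These define a correlated percolation, which is shown to be quasi-independent and to have an infinite cluster with positive probability, and a $0$--$1$ law is proved separately.

Here, we reprove the theorem of \cite{KS} by working with the walk alone. To each ray of the tree we attach a martingale, and we average over the rays. Recurrence holds because a nonnegative martingale is almost surely bounded. Transience comes from a second moment bound, and this bound comes from a deterministic inequality: the product of the martingales of two rays is dominated by a third martingale of the same family.

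Several of the ideas have antecedents. Correcting a harmonic function at first crossings in order to get a martingale goes back to \cite{Davis,Sellke,Vervoort}. The correction is additive there, whereas ours is multiplicative. The martingale of a single ray is of Az\'ema--Yor type \cite{AY}, and it encodes the ruin probabilities used in \cite{KS,CKS}. Bounding a second moment by the energy of a measure on rays is the method of Lyons \cite{Lyons}, and our Lemma \ref{lem2} plays the part that quasi-independence plays in \cite{CKS}. No result from these papers is used in the proof.

\section{Construction of the trees and of a random ray}

Let $d\ge1$ be an integer. In the tree $\T_d$, a vertex has $d$ children if its level (its distance to the root $\emptyset$) belongs to $\{1,2,4,8,\dots\}$, and one child otherwise. In particular, the root has one child and level $2^k$ contains $d^k$ vertices. Such trees appear in \cite{DS} as substitutes for lattices, $\T_{2^{D-1}}$ having the same volume growth as $\mathbb{Z}^D$. We write $x\sim y$ for neighbors, $[x,y]$ for the non-oriented edge between them, and $\bar y$ for the parent of $y\neq\emptyset$.

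A \emph{ray} is an infinite self-avoiding path started at the root. For two rays $\xi$ and $\eta$, let $|\xi\wedge\eta|$ be the number of their common edges. Similarly, $|x\wedge\xi|$ is the number of edges common to $\xi$ and to the path from the root to the vertex $x$.

For $x$ at level $2^k$, let $\mu_x$ be the law of the random ray which goes to $x$ and from there always moves to a uniformly chosen child. We simply write $\mu$ when $x$ is the vertex at level $1$. If $d\ge2$ and $\eta$ is any ray through $x$, then
\begin{equation}\label{split}
\mu_x\left(\xi:\ |\xi\wedge\eta|=2^{k+i}\right)=\left(1-\tfrac1d\right)d^{-i},\qquad i\ge0,
\end{equation}
and these probabilities add up to $1$.

\section{The Once-reinforced random walk on $\T_d$}

\subsection{Main result}

Fix $a>0$. The ORRW $(X_n)_{n\ge0}$ starts at $X_0=\emptyset$. Let $(\F_n)$ be its natural filtration and $E_n$ the set of edges it has crossed up to time $n$. Set $w_n(x,y)=a$ if $[x,y]\in E_n$ and $w_n(x,y)=1$ otherwise. On the event $\{X_n=x\}$,
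\[
\PR\left[X_{n+1}=y\mid\F_n\right]=\frac{w_n(x,y)}{\sum_{z\sim x}w_n(x,z)},\qquad y\sim x.
\]
A trajectory is \emph{recurrent} if it visits every vertex infinitely often, and \emph{transient} if it visits every vertex finitely often.

\begin{theorem}\label{th}
Let $d\ge1$ and $a>0$. Almost surely, the ORRW on $\T_d$ with parameter $a$ is:
\begin{itemize}
\item[(i)] recurrent if $a\ge\log_2(d)$;
\item[(ii)] transient if $a<\log_2(d)$.
\end{itemize}
\end{theorem}

\begin{remark}
For $a\neq\log_2(d)$, this is Theorem 1 of \cite{KS}. The case $a=\log_2(d)$ is conjectured in the remark that follows that theorem, and we have not found a proof of it in the literature. The criterion for critical recurrence in \cite{CKS} does not apply: it requires the sum of $|e|^{-a}$ over cutsets to have infimum $0$, where $|e|$ is the level of the edge $e$, and here this sum is always at least $1$.
\end{remark}

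\subsection{Strategy of the proof of Theorem \ref{th}}

Lemma \ref{lem1} turns a harmonic function $h$ into a process $M^h$ which is a martingale as long as the walk avoids the root, and which vanishes at the root. The function $x\mapsto|x\wedge\xi|$ gives a process $M^\xi$, which is of order $2^{ak}$ when the walk first reaches level $2^k$, provided that it does so on the ray $\xi$. A proportion $d^{-k}$ of the rays is in this situation. Hence, if $2^a>d$, the average of $M^\xi$ over $\xi$ blows up, which forces a return to the root.

If $2^a<d$, we show instead that such an average is bounded in $L^2$, so that it has a fair chance of never vanishing. For this, we apply Lemma \ref{lem1} to the sum of the harmonic functions of two rays. Lemma \ref{lem2} compares the resulting process with $M^\xi M^\eta$.

\subsection{Proof of Theorem \ref{th}}

We use three textbook facts, see \cite{Williams}.
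\begin{itemize}
\item A nonnegative martingale converges almost surely to a finite limit.
\item (Conditional Borel--Cantelli Lemma.) If $A_n\in\F_n$, then almost surely on $\{\sum_n\PR[A_{n+1}\mid\F_n]=\infty\}$, infinitely many $A_n$ occur.
\item (L\'evy's $0$--$1$ law.) If $(\mathcal G_k)$ is a filtration and $A\in\sigma(\bigcup_k\mathcal G_k)$, then $\PR[A\mid\mathcal G_k]\to\mathbf 1_A$ almost surely.
\end{itemize}
The transition probabilities of the walk are bounded below. So, by the second fact, the neighbors of a vertex visited infinitely often are almost surely visited infinitely often too. Thus the trajectory is almost surely either recurrent or transient, and it suffices to look at the visits to the root. In both cases, the hitting time $T_k$ of level $2^k$ is finite for every $k$.

Below, $c$ and $C$ are positive finite constants which depend only on $a$ and $d$ and may change from one occurrence to the next. Let
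\[
g(m):=\prod_{j=1}^m\left(1+\frac{a-1}{j}\right).
\]
The $j$-th factor is positive and its logarithm is $(a-1)/j+O(j^{-2})$, so
\begin{equation}\label{gbound}
c\,m^{a-1}\le g(m)\le C\,m^{a-1},\qquad m\ge1.
\end{equation}

Consider a function $h$ on $\T_d$ which is zero at the root, positive elsewhere, nondecreasing along rays, and harmonic outside the root, that is, $\sum_{y\sim x}(h(y)-h(x))=0$ for $x\neq\emptyset$. Define
\[
M^h_n:=h(X_n)\,\Pi^h_n,\qquad
\Pi^h_n:=\prod_{[\bar y,y]\in E_n}\left(1+(a-1)\frac{h(y)-h(\bar y)}{h(y)}\right).
\]
The fraction belongs to $[0,1]$, hence $\Pi_n^h>0$. For $s\ge0$, let $\tau_s:=\inf\{n\ge s:X_n=\emptyset\}$.

\begin{lemma}\label{lem1}
For any $s\ge0$, the process $(M^h_{n\wedge\tau_s})_{n\ge s}$ is a nonnegative martingale, equal to $0$ when $n\ge\tau_s$.
\end{lemma}

\begin{proof}
Each $M^h_n$ takes finitely many values, so it is integrable. Suppose that $X_n=x\neq\emptyset$ and $X_{n+1}=y$. If $[x,y]\in E_n$, then $M^h_{n+1}=h(y)\Pi^h_n$. Otherwise $y$ is a child of $x$, the product gains one factor, and $M^h_{n+1}=\big(h(x)+a(h(y)-h(x))\big)\Pi^h_n$. In both cases,
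\[
w_n(x,y)\left(M^h_{n+1}-M^h_n\right)=a\,\big(h(y)-h(x)\big)\,\Pi^h_n .
\]
The sum of the right-hand side over $y\sim x$ is zero. Therefore $\ES[M^h_{n+1}-M^h_n\mid\F_n]=0$ on $\{X_n\neq\emptyset\}$.
\end{proof}

For a ray $\xi$, the function $h_\xi(x):=|x\wedge\xi|$ increases by $1$ along each edge of $\xi$ and is constant along the other edges. It satisfies the assumptions above (it is positive outside the root because the root has only one child), and so does $h_\xi+h_\eta$. We write $M^\xi$ and $M^{\xi,\eta}$ for the processes associated with $h_\xi$ and $h_\xi+h_\eta$. The edges of $\xi$ that belong to $E_n$ form an initial segment of $\xi$. Calling its length $m^\xi_n$, we have
\begin{equation}\label{oneray}
M^\xi_n=|X_n\wedge\xi|\;g(m^\xi_n).
\end{equation}
Both $M_n^\xi$ and $M_n^{\xi,\eta}$ depend only on the first $n$ edges of the rays, so their integrals over rays are finite sums.

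\begin{lemma}\label{lem2}
For any two distinct rays $\xi,\eta$ and any $n\ge1$,
\[
M^\xi_n\,M^\eta_n\le C\,|\xi\wedge\eta|^a\,M^{\xi,\eta}_n .
\]
\end{lemma}

\begin{proof}
Let $h=h_\xi+h_\eta$, $m=m^\xi_n$ and $m'=m_n^\eta$. Let $\ell$ be the number of edges of $E_n$ which lie on both rays, so that $1\le\ell\le\min(m,m',|\xi\wedge\eta|)$.

Along the $j$-th common edge of the two rays, $h$ goes from $2j-2$ to $2j$, so the crossed common edges contribute $g(\ell)$ to $\Pi_n^h$. If $m>\ell$, then $\ell=|\xi\wedge\eta|$, and $h$ goes from $\ell+j-1$ to $\ell+j$ along the $j$-th edge of $\xi$, for $\ell<j\le m$. These edges contribute $g(\ell+m)/g(2\ell)$, a formula which is also correct if $m=\ell$. The same holds for $\eta$, and the edges outside both rays contribute $1$. As $m\le\ell+m\le2m$ and $m'\le \ell+m'\le 2m'$, \eqref{gbound} gives
\[
\Pi^h_n=g(\ell)\,\frac{g(\ell+m)}{g(2\ell)}\,\frac{g(\ell+m')}{g(2\ell)}\ge c\,\frac{g(m)g(m')}{g(\ell)}.
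\]
All the edges between the root and $X_n$ have been crossed, so the smaller of $h_\xi(X_n)$ and $h_\eta(X_n)$ is at most $\ell$. The larger is at most $h(X_n)$. Hence, by \eqref{oneray},
\[
M^\xi_nM^\eta_n\le\ell\,h(X_n)\,g(m)g(m')\le C\,\ell g(\ell)\,M^{\xi,\eta}_n,
\]
and $\ell g(\ell)\le C\ell^a\le C|\xi\wedge\eta|^a$.
\end{proof}

\begin{proof}[Proof of $(i)$]
Let $W_n:=\int M^\xi_n\,\mu(d\xi)$. We claim that $W_{T_k}\to\infty$.

The rays through $X_{T_k}$ have $\mu$-measure $d^{-k}$, and $M^\xi_{T_k}=2^kg(2^k)$ for each of them. Thus $W_{T_k}\ge c\,(2^a/d)^k$, which proves the claim if $a>\log_2(d)$.

If $a=\log_2(d)$, then $d\ge2$ and $a\ge1$, so $g$ is nondecreasing. Since $m_n^\xi\ge|X_n\wedge\xi|$, we get $M^\xi_n\ge c\,|X_n\wedge\xi|^a$. Applying \eqref{split} to $\mu$ and to a ray through $X_{T_k}$, we obtain
\[
W_{T_k}\ge c\sum_{i=0}^{k-1}\left(1-\tfrac1d\right)d^{-i}\,2^{ai}=c\left(1-\tfrac1d\right)k,
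\]
and the claim holds again.

Now, for any $s\ge0$, $(W_{n\wedge\tau_s})_{n\ge s}$ is a nonnegative martingale by Lemma \ref{lem1}, so it is almost surely bounded. By the claim, $\tau_s<\infty$ almost surely. As $s$ is arbitrary, the root is almost surely visited infinitely often.
\end{proof}

\begin{proof}[Proof of $(ii)$]
Here $2^a<d$, and in particular $d\ge2$. Fix $k\ge0$ and condition on the trajectory up to time $T_k$. Write $\Pb$ and $\Eb$ for the conditional probability and expectation. Under $\Pb$, the time $s=T_k$ and the vertex $x=X_s$ are deterministic. This time, we average over the rays through $x$ only:
\[
V_n:=\int M^\xi_{n\wedge\tau_s}\,\mu_x(d\xi),\qquad n\ge s.
\]
Let $b:=2^kg(2^k)$. At time $s$, a ray through $x$ has been crossed exactly up to $x$. So, for any two such rays, $M^\xi_s=b$ and $M^{\xi,\eta}_s=2b$. By Lemma \ref{lem1}, we have $\Eb[V_n]=b$ and $\Eb[M^{\xi,\eta}_{n\wedge\tau_s}]=2b$. Using Lemma \ref{lem2}, then \eqref{split} and \eqref{gbound}, we find
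\[
\Eb\left[V_n^2\right]\le Cb\iint|\xi\wedge\eta|^a\,\mu_x(d\xi)\mu_x(d\eta)
\le Cb\,2^{ak}\sum_{i\ge0}\left(\frac{2^a}{d}\right)^i\le Cb^2 .
\]
Since $V_n=0$ on $\{\tau_s\le n\}$, the Cauchy--Schwarz inequality yields
\[
\Pb\left[\tau_s>n\right]\ge\frac{\Eb[V_n]^2}{\Eb[V_n^2]}\ge\delta,
\]
where $\delta>0$ depends only on $a$ and $d$. Letting $n\to\infty$, we get $\Pb[\tau_s=\infty]\ge\delta$.

Hence the event $A$ that the root is visited finitely often satisfies $\PR[A\mid\F_{T_k}]\ge\delta$ for every $k$. As $T_k\ge k$, the $\sigma$-fields $\F_{T_k}$ generate the whole trajectory, and L\'evy's $0$--$1$ law gives $\mathbf 1_A\ge\delta$ almost surely. That is, $\PR[A]=1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACK} Angel, O., Crawford, N.~and Kozma, G.~(2014). Localization for linearly edge reinforced random walks. {\it Duke Math. J.} {\bf 163(5)}, 889--921.
\bibitem{AY} Az\'ema, J.~and Yor, M.~(1979). Une solution simple au probl\`eme de Skorokhod. {\it S\'eminaire de Probabilit\'es XIII}, Lecture Notes in Math. {\bf 721}, 90--115.
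\bibitem{Coll} Collevecchio, A.~(2006). On the transience of processes defined on Galton--Watson trees. {\it Ann. Probab.} {\bf 34(3)}, 870--878.
\bibitem{CKS} Collevecchio, A., Kious, D.~and Sidoravicius, V.~(2020). The branching-ruin number and the critical parameter of once-reinforced random walk on trees. {\it Comm. Pure Appl. Math.} {\bf 73(1)}, 210--236. arXiv:1710.00567.
\bibitem{Davis} Davis, B.~(1990). Reinforced random walk. {\it Probab. Theory Related Fields} {\bf 84(2)}, 203--229.
\bibitem{DST} Disertori, M., Sabot, C.~and Tarr\`es, P.~(2015). Transience of edge-reinforced random walk. {\it Comm. Math. Phys.} {\bf 339(1)}, 121--148.
\bibitem{DS} Doyle, P.~G.~and Snell, J.~L.~(1984). {\it Random walks and electric networks}. Carus Math. Monographs {\bf 22}, Math. Assoc. Amer.
\bibitem{DKL} Durrett, R., Kesten, H.~and Limic, V.~(2002). Once edge-reinforced random walk on a tree. {\it Probab. Theory Related Fields} {\bf 122(4)}, 567--592.
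\bibitem{EK} Elboim, D.~and Kozma, G.~(2026). Once-reinforced random walk in high dimensions. {\it Preprint}, arXiv:2601.17972.
\bibitem{KSS} Kious, D., Schapira, B.~and Singh, A.~(2018). Once reinforced random walk on $\mathbb{Z}\times\Gamma$. arXiv:1807.07167.
\bibitem{KS} Kious, D.~and Sidoravicius, V.~(2018). Phase transition for the Once-reinforced random walk on $\mathbb{Z}^d$-like trees. {\it Ann. Probab.} {\bf 46(4)}, 2121--2133. Statements are quoted from arXiv:1604.07631.
\bibitem{Lyons} Lyons, R.~(1992). Random walks, capacity and percolation on trees. {\it Ann. Probab.} {\bf 20(4)}, 2043--2088.
\bibitem{Pem} Pemantle, R.~(1988). Phase transition in reinforced random walk and RWRE on trees. {\it Ann. Probab.} {\bf 16}, 1229--1241.
\bibitem{ST} Sabot, C.~and Tarr\`es, P.~(2015). Edge-reinforced random walk, vertex-reinforced jump process and the supersymmetric hyperbolic sigma model. {\it J. Eur. Math. Soc.} {\bf 17(9)}, 2353--2378.
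\bibitem{Sellke} Sellke, T.~(2006). Recurrence of reinforced random walk on a ladder. {\it Electron. J. Probab.} {\bf 11}, 301--310.
\bibitem{Vervoort} Vervoort, M.~(2002). Reinforced random walks. {\it Unpublished manuscript}.
\bibitem{Williams} Williams, D.~(1991). {\it Probability with martingales}. Cambridge University Press.
\end{thebibliography}

\end{document}
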